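# Mutual exclusion statistics – the necessary ingredient for describing interacting particle systems as ideal gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** I show that a finite-range lattice system whose energy is a function of the occupation numbers has the high-temperature pressure of an ideal gas without mutual statistics only if that pressure is the one of the bare ideal Fermi gas. The quasiparticles may have any spectrum, any particle content and any statistics. The same obstruction excludes the Hubbard, t–V and XXZ models at every nonzero interaction and in every dimension, even as limits of such gases.

With mutual statistics allowed, every finite-range function of the occupation numbers is, state by state, an ideal gas with constant exclusion parameters.

## I. Introduction

An ideal gas with fractional exclusion statistics (FES) [1–3] is specified by its species $i$, their energies $\epsilon_i$ and a counting rule. In the Fermi perspective, species $i$ holds $N_i$ particles on $T_i$ states, and

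$$T_i=T_i^0-\sum_j\alpha_{ij}N_j,\qquad W=\prod_i\binom{T_i}{N_i},\qquad E=\sum_i\epsilon_iN_i. \tag{1}$$

The equilibrium populations $f_i$ obey Wu's equations,

$$\beta(\mu-\epsilon_i)+\ln\frac{1-f_i}{f_i}=-\sum_j\alpha_{ji}\ln(1-f_j). \tag{2}$$

The parameters $\alpha_{ij}$ with $i\ne j$ are called *mutual*.

Anghel [4] made two claims about interacting systems. The first is that they become ideal FES gases when their energy is written as a sum of quasiparticle energies. This was derived in the quasicontinuous limit, with parameters that generally depend on the populations, and was extended to inhomogeneous mean-field systems in Ref. [5]. The second is that an ideal Bose or Fermi description fails outside trivial cases.

The argument for the second claim is that the usual quasiparticle energies depend on the populations. It does not exclude other quasiparticles, with a different spectrum, particle content or statistics. Such replacements do occur. A mean-field gas with a constant density of states is an FES gas without mutual statistics [6], and such gases approximate interacting Bose gases near quantum criticality [7]. Mutual statistics has been found for particular quasiparticles in solvable models [8,9], and Ref. [10] reports evidence that it destroys the characteristic properties of ideal gases. I know of no earlier result that excludes all choices of quasiparticles for a general class of Hamiltonians.

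I will prove such a result in Section II. In Section III I give an exact version of the first claim, which shows that the result is sharp.

The systems consist of fermions or hard-core bosons on $\mathbb Z^d$, with $n_0$ orbitals per cell. The Hamiltonian $H$ is Hermitian, translation invariant and of finite range. It is a sum of normal-ordered monomials, each with equally many creation and annihilation operators, at least one and at most $r$. I call their coefficients the *couplings*, and denote the one-body part by $h$. With $t=\beta\mu$, the pressure divided by $k_BT$ is

$$\psi(\beta,t)=\lim_{L\to\infty}L^{-d}\ln\mathrm{Tr}\,e^{-\beta H+tN},$$

on tori of side $L$. The bare ideal Fermi gas has $\psi_F=\mathrm{tr}\ln(1+e^{t-\beta h})$, where tr is the one-particle trace per cell.

## II. The quasiparticles

### A. The ideal gas description

I call an ideal gas *non-mutual* if

$$\psi(\beta,t)=\int d\nu(i)\,F_i(q_it-\beta\epsilon_i). \tag{3}$$

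Here $\nu$ is a positive measure on the species, $q_i\ge0$ is the number of particles in a quasiparticle, and each $F_i$ is nonnegative, nondecreasing and convex. None of these objects depends on $\beta$ or $t$.

Equation (3) includes all mixtures of Bose, Fermi, Gentile and Haldane–Wu gases, with bound states, neutral excitations and energy-dependent statistics. It also includes mutual exclusion among species with equal $\epsilon_i/q_i$, since these may be merged into one $F_i$. It forbids only exclusion between different energies per particle.

I will compare (3) with the high-temperature expansion. Put $z=e^t$ and $\rho=z/(1+z)$, and let $\langle\cdot\rangle$ be the product state proportional to $z^N$. The moments are

$$M_j=\langle H^j\rangle=\sum_N\rho^N(1-\rho)^{n_0L^d-N}\,\mathrm{Tr}_NH^j. \tag{4}$$

In the average of a product of monomials, each orbital involved contributes $0$, $\pm\rho$ or $\pm(1-\rho)$. It contributes $0$ unless it is created at least once. Hence $M_j$ and the cumulants $K_j$ are polynomials in $\rho$ of degree at most $rj$. They vanish at $\rho=0$, and their coefficients are integer polynomials in the couplings.

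By the linked-cluster theorem, $K_j=L^d\kappa_j$, with $\kappa_j$ independent of $L$ once $L$ is large compared with $j$. Then

$$\psi=n_0\ln(1+z)+\sum_{j\ge1}\frac{(-\beta)^j}{j!}\kappa_j(\rho). \tag{5}$$

This series converges uniformly for small $|\beta|$ and complex $\rho$ with $|\rho|+|1-\rho|<2$. Indeed, grouping the terms $H_X$ of $H$ into connected families $\gamma$ turns $\langle e^{-\beta H}\rangle$ into a polymer gas, with weights bounded by

$$2^{|\mathrm{supp}\,\gamma|}\prod_{X\in\gamma}\left(e^{|\beta|\|H_X\|}-1\right).$$

For small $|\beta|$ the Kotecký–Preiss criterion [11] makes $L^{-d}\ln\langle e^{-\beta H}\rangle$ analytic and bounded, uniformly in $L$. With $D=\partial_t=\rho(1-\rho)\partial_\rho$, Cauchy's estimates give

$$|D^2\kappa_j|\le C\rho(1-\rho)\,j!\,\beta_0^{-j}\qquad(t\in\mathbb R) \tag{6}$$

for some $C,\beta_0>0$.

Every polynomial $u(\rho)=\sum_{a\ge1}u_a\rho^a$ has a fugacity expansion

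$$u=\sum_{k\ge1}(-1)^{k-1}\hat u(k)z^k,\qquad \hat u(k)=\sum_a(-1)^{a-1}u_a\binom{k-1}{a-1}. \tag{7}$$

Thus $\hat u$ is a polynomial in $k$, and $u=D^b\rho$ corresponds to $\hat u=k^b$.

**Lemma.** *Suppose that, for all real $t$ and all $\beta$ in some interval $(0,\beta_1)$, $\psi$ has the form (3) or is a pointwise limit of functions of that form. Then there are polynomials $Q_j$ such that*

$$\hat\kappa_j(k)=k^{j-1}Q_j(k)\qquad(j\ge1). \tag{8}$$

*Proof.* Take $\beta_1<\beta_0$ and suppose first that (3) holds. Species with $q_i=0$ do not contribute to $\partial_t\psi$. For the others set $e_i=\epsilon_i/q_i$ and $G_i(s)=F_i(q_is)$. Define a positive measure on the plane by

$$m(de,ds)=\int d\nu(i)\,\delta_{e_i}(de)\,G_i''(ds),$$

with $G_i''$ taken in the interior of the set where $G_i$ is finite. For every smooth $\varphi$ of compact support,

$$\int\varphi(t)\,\partial_t^2\psi(\beta,t)\,dt=\int\varphi(s+\beta e)\,dm. \tag{9}$$

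So the compressibility is a Radon transform of $m$.

A measure satisfying (9) also exists for a pointwise limit of functions $\psi_n$ of the form (3). By convexity, $\partial_t\psi_n\to\partial_t\psi$. Since the $F_i$ are nondecreasing, the associated measures obey

$$m_n\{s+\beta e\le t\}\le\partial_t^+\psi_n(\beta,t).$$

They are therefore locally bounded, and a subsequence converges vaguely. Choose $\beta_-<\beta<\beta_+$ in $(0,\beta_1)$. Removing the two half-planes $s+\beta_\pm e<-\Lambda$ from the half-plane $s+\beta e\le t$ leaves a bounded triangle. The upper limit of the removed mass is at most $\partial_t\psi(\beta_-,-\Lambda)+\partial_t\psi(\beta_+,-\Lambda)$, which vanishes as $\Lambda\to\infty$. Thus (9) passes to the limit.

By (6), $\partial_t^2\psi$ decays exponentially in $t$. Using (9) at two values of $\beta$, we see that all moments of $s$ and $e$ are finite. Consequently

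$$\int t^l\,\partial_t^2\psi\,dt=\int(s+\beta e)^l\,dm \tag{10}$$

is a polynomial in $\beta$ of degree at most $l$. These are the classical moment conditions for the Radon transform [12]. Integrating (5) term by term, we obtain

$$\int t^lD^2\kappa_j\,dt=0\qquad(l<j).$$

Now expand $\kappa_j=\sum_b\gamma_bD^b\rho$. The integral $\int t^lD^{b+2}\rho\,dt$ vanishes for $l\le b$ and equals $(-1)^{b+1}(b+1)!$ for $l=b+1$. The smallest $b$ with $\gamma_b\ne0$ therefore satisfies $b+1\ge j$, which is (8). ∎

The one-particle sector gives $\hat\kappa_j(1)=\mathrm{tr}\,h^j$, while the ideal Fermi gas has $\kappa_j=(\mathrm{tr}\,h^j)D^{j-1}\rho$. Hence **$\psi=\psi_F$ at high temperature exactly when all the $Q_j$ are constant.**

### B. The quasiparticle gas

For a two-body interaction of fermions write

$$V=\sum_{x<y,\ x'<y'}V_{xy,x'y'}\,c_x^\dagger c_y^\dagger c_{y'}c_{x'},$$

with the coefficients extended antisymmetrically. Its mean field is $\Phi_{xx'}=\sum_yV_{xy,x'y}$. Let $\|V\|^2$ be the sum per cell of $|V_{xy,x'y'}|^2$ over $x<y$ and $x'<y'$.

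For hard-core bosons, "two-body" will mean $V=\sum_{x<y}J_{xy}n_xn_y$. For such an interaction and either statistics, $\Phi_{xx'}=\delta_{xx'}\sum_yJ_{xy}$ and $\|V\|^2=\sum_{x<y}J_{xy}^2$ per cell.

**Theorem 1.** *Suppose that, for all $\mu$ and all sufficiently high temperatures, $\psi$ is the pressure of a non-mutual ideal gas, or a pointwise limit of such pressures.*

*(a) For any $H$, one has $\kappa_1=\rho\,\mathrm{tr}\,h$. That is, the mean interaction energy at infinite temperature vanishes at every density.*

*(b) If $H$ is a function of the occupation numbers, with arbitrary many-body terms, then $\psi=\psi_F$ at high temperature. If all bare levels have the same energy $\epsilon$, then $H=\epsilon N$.*

*(c) If $H=h+V$, with arbitrary hopping and a two-body interaction, then $\mathrm{tr}\,\Phi=0$ and $\mathrm{tr}\,\Phi^2=\|V\|^2$. If $\Phi$ is a multiple of the identity, then $V=0$ and $\psi=\psi_F$ at high temperature.*

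The last condition on $\Phi$ holds for every density–density interaction between orbitals that are equivalent by symmetry. This covers the Hubbard, extended Hubbard, t–V and XXZ models.

A particular sum rule (10) may hold by accident, so I use them at large prime orders, where the cumulants simplify. Reduction modulo large primes has been applied to other problems about vanishing moments, for example in Ref. [13].

**Arithmetic preliminaries.** Cassels' theorem [14] states the following. If $\mathcal K$ is a finitely generated extension of $\mathbb Q$ and $S$ is a finite set of nonzero elements of $\mathcal K$, then for infinitely many primes $p$ there is an embedding of $\mathcal K$ in the $p$-adic field $\mathbb Q_p$ that maps every element of $S$ to a unit.

In each part of the proof I assume that a certain number $\xi$, in the field generated by the couplings, is nonzero. I then choose a large odd prime $p$ and an embedding that makes $\xi$ and all nonzero couplings units. The relations (8) have rational coefficients and survive the embedding.

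I take $L$ large and prime to $p$, so that $\kappa_j\in\mathbb Z_p[\rho]$. Below, $v$ is the $p$-adic valuation and $\equiv$ denotes congruence modulo $p$. Three facts are needed.

1. Every matrix $A$ over $\mathbb Z_p$ satisfies $\mathrm{Tr}A^p\equiv(\mathrm{Tr}A)^p\equiv\mathrm{Tr}A$. Applying this to $H^j$ in each sector of (4) gives $M_{pj}\equiv M_j$.

2. The cumulants satisfy
$$K_p\equiv K_1-K_1^p,\qquad K_{2p}\equiv K_2. \tag{11}$$
To see this, write $K_j=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}M_{|B|}$, summed over the partitions of a set of $j$ elements. For $j=p$, rotate the elements cyclically. For $j=2p$, rotate two halves independently. Nontrivial orbits have sizes divisible by $p$, so only invariant partitions contribute.
For $j=p$ these are the one-block and the discrete partition, which give $M_p-M_1^p$. For $j=2p$, an invariant partition that splits a half has more than $p$ blocks, so its factorial is divisible by $p$. The other two give $M_{2p}-M_p^2$. Fact 1 now yields (11).

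3. By (7) and (8), $(rj-1)!\,\hat\kappa_j$ belongs to $\mathbb Z_p[k]$ and is divisible by $k^{j-1}$. Since $v(n!)\le n/(p-1)$, every integer $k$ satisfies
$$v\big(\hat\kappa_j(pk)\big)\ge j-1-\frac{rj}{p-1}. \tag{12}$$

**Proof of (a).** If $Q_1=\hat\kappa_1$ is not constant, choose an integer $k\ge1$ with $\xi=Q_1(k)-Q_1(0)\ne0$.

Since $L^{dp}\equiv L^d$, Eq. (11) gives $\kappa_p\equiv\kappa_1-\kappa_1^p$. As a power series in $z$, $\kappa_1(z)^p\equiv\kappa_1(z^p)$. Comparing the coefficients of $z^{pk}$, we find for $p>r$

$$\hat\kappa_p(pk)\equiv Q_1(pk)-Q_1(k)\equiv-\xi.$$

The right side is a unit, whereas (12) makes the left side divisible by $p$ for large $p$. Thus $Q_1$ is constant, which proves (a). ∎

**Proof of (b).** Suppose that some $Q_j$ is not constant. Choose an integer $k\ge1$ with $\xi=Q_j(k)-Q_j(0)\ne0$, and take $p>\max(k,\,rj+1)$.

All energies belong to the additive group $\Gamma$ generated by the couplings, which is now contained in $\mathbb Z_p$. The partition function $\Xi$ has the Mayer expansion

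$$L^{-d}\ln\Xi=\sum_{n\ge1}z^n\sum_{E\in\Gamma}B(n,E)e^{-\beta E}.$$

For each $n$, the rational numbers $B(n,E)$ have finite support and are independent of $L$ for large $L$. Comparison with (5) gives

$$\sum_EB(n,E)E^l=(-1)^{n-1}\hat\kappa_l(n)\qquad(l\ge1). \tag{13}$$

First, every $E$ with $B(pk,E)\ne0$ is divisible by $p$. Indeed, by (12) the moments (13) with $n=pk$ tend to zero $p$-adically as $l\to\infty$. Inverting a Vandermonde matrix expresses each $B(pk,E)E^l$ as a fixed linear combination of consecutive moments. Hence $E^l\to0$, so $E$ is not a unit.

Second, $\Xi$ has integer coefficients in the monomials $z^ne^{-\beta E}$, so $\Xi(z,\beta)^p\equiv\Xi(z^p,p\beta)$. The logarithm of the ratio of these two series has coefficients divisible by $p$, as in Dwork's lemma [15]. Therefore

$$B'(E)=B(pk,E)-p^{-1}B(k,E/p)\in\mathbb Z_p,$$

where the last term is zero unless $E\in p\Gamma$.

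Both terms of $B'$ are supported on $p\mathbb Z_p$. It follows that $\sum_EB'(E)E^j\in p^j\mathbb Z_p$. By (8) and (13), this sum equals

$$\pm(pk)^{j-1}\,[Q_j(pk)-Q_j(k)].$$

Since $Q_j$ has coefficients in $\mathbb Z_p$, we obtain $Q_j(0)\equiv Q_j(k)$. This contradicts the choice of $\xi$ as a unit. All the $Q_j$ are therefore constant, and $\psi=\psi_F$.

If all bare levels equal $\epsilon$, the function $\psi$ belonging to $H-\epsilon N$ is then independent of $\beta$. The mean and the variance of this operator at $\rho=1/2$ vanish on every large torus, so $H=\epsilon N$. ∎

**Proof of (c).** Split $H-\langle H\rangle$ into its one-body and two-body parts relative to the state $\langle\cdot\rangle$. These parts are orthogonal, and

$$\kappa_1=\rho\,\mathrm{tr}\,h+\tfrac12\rho^2\,\mathrm{tr}\,\Phi,\qquad 
\kappa_2=\rho(1-\rho)\,\mathrm{tr}(h+\rho\Phi)^2+\rho^2(1-\rho)^2\|V\|^2. \tag{14}$$

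Part (a) gives $\mathrm{tr}\,\Phi=0$. Suppose that the coefficient of $\rho^4$ in $\kappa_2$, namely $\xi=\|V\|^2-\mathrm{tr}\,\Phi^2$, is nonzero. Take $p\ge5$.

I first compute the highest coefficient of $K_{2p}$. The term $\rho^{2j}$ of $M_j$ comes only from products of $j$ two-body monomials. For fermions it is obtained from Wick's theorem by replacing $\langle c_xc_x^\dagger\rangle=1-\rho$ with $-\rho$, so all operators effectively anticommute. For bosons it comes from products of $n_xn_y$ on disjoint pairs.

In both cases the contribution is independent of the order of the monomials and vanishes if one is repeated. The coefficient of $\rho^{2j}$ in $M_j$ is therefore $j!\,P_j$, with $P_j\in\mathbb Z_p$. Form the polynomial $P(w)=1+\sum_{j\ge1}P_jw^j$ and write

$$\ln P(w)=-\sum_{j\ge1}\pi_jw^j/j.$$

The coefficient of $\rho^{2j}$ in $K_j$ is then $-(j-1)!\,\pi_j$. In particular, $\pi_2=-L^d\xi$ is a unit.

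We have $\pi_j=\mathrm{Tr}A^j$, where $A$ is the companion matrix of the reversed polynomial of $P$. Fact 1 gives $\pi_{2p}\equiv\pi_2$. Together with (11), this shows that $u=K_{2p}=\sum_{a=1}^{4p}u_a\rho^a$ satisfies

$$v(u_{4p})=v\big((2p-1)!\big)=1,\qquad v(u_a)\ge1\quad(a>4).$$

Now reduce $p^2\hat u(k)$ modulo $p$, using (7).

- For $a\le4$, the denominator $(a-1)!$ is a unit, and the term vanishes.
- For $4<a\le3p$, we have $v((a-1)!)\le2$ and $v(u_a)\ge1$, so the term vanishes again.
- For $3p<a\le4p$, we have $v((a-1)!)=3$. The term has coefficients in $\mathbb Z_p$ and contains the factor $\prod_{b=1}^{3p}(k-b)\equiv(k^p-k)^3$.

The term $a=4p$ has a unit leading coefficient. Consequently

$$p^2\hat u(k)\equiv(k^p-k)^3\,Y(k),\qquad\deg Y=p-1.$$

This nonzero polynomial vanishes at $k=0$ to order at most $p+2$. Equation (8) requires order at least $2p-1$, which is larger. Hence $\xi=0$.

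If $\Phi$ is a multiple of the identity, $\mathrm{tr}\,\Phi=0$ gives $\Phi=0$, and then $V=0$. In that case $r=1$ and $\deg\hat\kappa_j\le j-1$, so every $Q_j$ is constant. ∎

### C. The exceptions

The conclusions cannot be replaced by "there are no interaction terms" without the stated conditions. Take three orbitals per cell, with cell energy

$$\epsilon_1n_1+\epsilon_2n_2+\epsilon_3n_3+(\epsilon_2-\epsilon_1)\,n_3(n_1-n_2).$$

Occupying the third orbital merely exchanges the first two levels, so $\psi=\psi_F$. Here $\mathrm{tr}\,\Phi^2=\|V\|^2=2(\epsilon_2-\epsilon_1)^2$, as (c) requires.

The finite range cannot simply be dropped either. Consider one bounded fermion band, of variance $\Delta^2$, with the mean-field energy $gN^2/(2L^d)$ and $g>0$. At filling $n$ one has $t=t_0+\beta gn$, where $t_0$ belongs to the free gas:

$$t_0=\ln\frac{n}{1-n}+\beta\bar\epsilon-\tfrac12\beta^2\Delta^2(1-2n)+O(\beta^3).$$

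Since $\int_0^1t_0^2\,dn$ is quadratic in $\beta$, the coefficient of $\beta^3$ in $\int_0^1t^2\,dn$ is $g\Delta^2/6$. The sum rule (10) with $l=2$ thus excludes (3) whenever $\Delta\ne0$. For a flat band at zero energy, however,

$$\psi=\int_0^1\max\Big(0,\ t-\beta gn-\ln\frac n{1-n}\Big)\,dn,$$

which has the form (3). The sum rules by themselves therefore admit interacting solutions. For finite-range systems these are removed by the integrality of the state counting.

## III. The ideal FES gas

I now show that mutual statistics is also sufficient for the systems of Theorem 1(b). The construction is elementary. It combines the ordered quasiparticle energies used in Refs. [4–6], species defined by local patterns as for the Ising chains of Ref. [16], and the nested dissection order [17].

**Theorem 2.** *Let $H$ be a function of the occupation numbers whose terms have diameter at most $R$ in the maximum norm. In every cube of side $(2^K-1)R$ with empty exterior, its configurations correspond one to one to the states of an ideal gas (1), with the same energy and particle number. The $\alpha_{ij}$ are integers determined by $d$, $R$ and $n_0$ alone. The $\epsilon_i$ are linear in the couplings, and Eq. (2) is exact at finite size.*

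*Proof.* Say that a cube of side $(2^\ell-1)R$ has level $\ell$. It consists of a central *cross*, formed by $d$ slabs of thickness $R$, and $2^d$ cubes of level $\ell-1$, which are empty for $\ell=1$. Its *collar* is the set of outside cells within distance $R$. The collar of each subcube lies in the cross and the collar of the parent.

Order the orbitals by listing the cross lexicographically and then treating the subcubes in the same way. An orbital $x$ in the cross of a level-$\ell$ cube has a *type* $i$, which records:

- the level $\ell$ and the position of $x$ in the cube;
- the occupations in the collar;
- the occupations of the earlier orbitals of that cross.

Let $T_i$ count the orbitals of type $i$, and $N_i$ the occupied ones. The type fixes all earlier occupations within distance $R$ of $x$. It therefore fixes the energy $\epsilon_i$ of adding a particle at $x$ to the earlier particles. Adding the particles in order gives $H=\sum_i\epsilon_iN_i$ and $N=\sum_iN_i$.

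The type and the occupation of an orbital determine the type of the next orbital in its cross. For the last orbital, they determine the types of the first orbitals of the subcubes. Hence

$$T_i=\delta_{i,i_0}+\sum_j\big[A^1_{ij}N_j+A^0_{ij}(T_j-N_j)\big],$$

where $i_0$ is the type of the very first orbital. The integer matrices $A^0$ and $A^1$ depend only on the geometry. They are strictly triangular when the types are ordered by decreasing level and then by position. Solving for $T$ gives (1), with

$$T^0=(1-A^0)^{-1}\delta_{i_0},\qquad\alpha=(1-A^0)^{-1}(A^0-A^1). \tag{15}$$

Each $\alpha_{ij}$ involves only the levels between those of $i$ and $j$, so it does not depend on $K$.

To construct a configuration, go through the types in order and choose which $N_i$ of the $T_i$ orbitals are occupied. This gives the weight $W$ of (1) and the required bijection.

Finally, sum the partition function over the $N_i$ in reverse order, using the binomial theorem. The result is

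$$\Xi=\prod_i(1+y_i)^{T_i^0},\qquad y_i=e^{\beta(\mu-\epsilon_i)}\prod_j(1+y_j)^{-\alpha_{ji}}.$$

With $f_i=y_i/(1+y_i)$ this is Eq. (2), and the mean populations satisfy $\overline{N_i}=f_i\overline{T_i}$. ∎

Since the correspondence holds state by state, it reproduces all density correlations. There are finitely many species at each level, and the orbitals of level greater than $\ell$ form a fraction at most $d\,2^{-\ell}$ of the system.

## IV. Conclusions

For finite-range functions of the occupation numbers, both claims of Ref. [4] now have an exact form. An ideal FES description with constant parameters always exists. Its exclusion between different energies per particle can be avoided at high temperature if and only if the system has the pressure of the bare ideal Fermi gas. This identifies the trivial cases, and extends the impossibility statement from Bose and Fermi quasiparticles to arbitrary non-mutual statistics and their limits.

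The necessity of mutual statistics also holds with hopping, whenever the mean interaction energy at infinite temperature is nonzero or a nonzero two-body interaction has a uniform mean field. I have not obtained a full classification for arbitrary noncommuting Hamiltonians, and Theorem 2 does not cover them. Continuum gases, and descriptions confined to a low-temperature window such as that of Ref. [7], lie outside Theorem 1.
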